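# Dirichlet heat kernels of diffusions with jumps: arbitrary subordinators, rough domains, and a criterion for factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove sharp Dirichlet heat kernel estimates in $C^{1,\mathrm{Dini}}$ open sets for divergence form diffusions subordinated by an arbitrary subordinator with positive drift. No scaling or complete Bernstein condition is needed. For Lipschitz sets and measurable coefficients, we give a necessary and sufficient condition for the kernel to factorize into two boundary factors and the free kernel. The condition does not depend on the subordinator, and it fails in a square. For measurable jump kernels with weak scaling, we obtain a sharp non-product estimate that holds in every Lipschitz set.

## 1. Introduction

Let $d\ge1$, and let $A$ be a measurable symmetric matrix field with $\lambda^{-1}I\le A\le\lambda I$. Let $X$ be the diffusion generated by $L=\operatorname{div}(A\nabla)$. With $g_t(r)=t^{-d/2}e^{-r^2/t}$, Aronson's estimate [Ar] reads
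$$c\,g_t(C|x-y|)\le p^X(t,x,y)\le C g_t(c|x-y|),\qquad t>0.$$

Let $D\subsetneq\mathbb R^d$ be nonempty and open, and put $\delta(x)=\operatorname{dist}(x,D^c)$. For a process $Y$, let $\tau$ be its exit time from $D$, and let $p$ and $p_D$ be its free and killed transition densities. Set
$$Q_t(x)=\mathbb P_x(\tau>t),\qquad F_t(x)=\mathbb E_x[\tau\wedge t]=\int_0^tQ_s(x)\,ds .$$
A superscript $X$ refers to the diffusion.

### Previous results

Sharp estimates of $p_D$ for processes with both a diffusive and a jump part were first proved in $C^{1,1}$ sets. Chen, Kim and Song treated $\Delta+\Delta^{\alpha/2}$ [CKS1] and a class of subordinate Brownian motions [CKS2]. Bae and Kim [BK] enlarged this class.

To my knowledge, the best result is that of Wang [W, Theorem 1.3]. It treats $X_{S_t}$ under the following hypotheses.

- $D$ is $C^{1,\alpha}$ and $A$ is Dini continuous.
- The Laplace exponent $\xi+\phi(\xi)$ of $S$ is a complete Bernstein function.
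- $H(\xi)=\phi(\xi)-\xi\phi'(\xi)$ satisfies two-sided scaling conditions at infinity, with restrictions on the indices. If $D$ is unbounded, it also satisfies global scaling conditions.
- For the lower bound, the path distance in each component of $D$ is comparable to the Euclidean distance.

In rough sets, factorization through survival probabilities is known for diffusions [Va, GS] and for pure jump processes such as stable processes [BGR]. I know of no sharp estimate in Lipschitz sets for the mixed case, even for $\Delta+\Delta^{\alpha/2}$.

Chen and Wang [CW1] (see also [CW2]) found a related obstruction. For subordinate Brownian motions with Gaussian part, the scale invariant boundary Harnack principle holds under an interior cone condition of half-aperture greater than $\arccos d^{-1/2}$. It fails in cones of half-aperture at most this value.

### Open sets

We say that $D$ satisfies **(U)** if there are $\kappa,R_0\in(0,1]$ with the following two properties.

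- For $x\in D$ and $0<r\le R_0$, there is a ball $B_{x,r}\subset B(x,2r)$ of radius $\kappa r$ on which $\delta\ge\kappa r$.
- Any $x,y\in D$ with $|x-y|\le R_0$ are joined by a curve of length at most $|x-y|/\kappa$ on which $\delta\ge\kappa(\delta(x)\wedge\delta(y))$.

Condition **(H)** is the Hardy inequality
$$\int_D f^2\delta^{-2}\le C\int_D(|\nabla f|^2+f^2),\qquad f\in H^1_0(D).$$

Lipschitz open sets with uniform characteristics satisfy (U) and (H). They may be unbounded or disconnected. Such a set is $C^{1,\mathrm{Dini}}$ if the gradients of its graph functions have a common Dini modulus of continuity.

We say that $A$ has *Dini mean oscillation* if $\int_0^1\omega_A(r)\,dr/r<\infty$, where
$$\omega_A(r)^2=\sup_x\frac1{|B(x,r)|}\int_{B(x,r)}|A-A_{B(x,r)}|^2$$
and $A_B$ is the mean over $B$. Dini continuity implies this.

### Processes

**Class (S).** Here $Y_t=X_{S_t}$, where $S$ is any independent subordinator with drift $1$ and Lévy measure $\mu\ne0$. Put
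$$k_t(r)=\mathbb E\,g_{S_t}(r),\qquad j_\mu(r)=\int g_u(r)\,\mu(du).$$
Up to normalization, these are the heat kernel and Lévy density of subordinate Brownian motion.

**Class (J).** Here $Y$ is the conservative Hunt process of the form
$$\mathcal E(f,f)=\int A\nabla f\cdot\nabla f+\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy,\qquad f\in H^1(\mathbb R^d).$$
The kernel $J$ is symmetric and measurable, with $J(x,y)\asymp j(|x-y|)$. The function $j>0$ is nonincreasing, $\int(1\wedge|z|^2)j(|z|)\,dz<\infty$, and for some $\gamma>0$,
$$j(r)\le Cj(2r)\quad(r>0),\qquad j(R)\le C(r/R)^{d+\gamma}j(r)\quad(r\le R\le1).$$
We require that $p$ be continuous and that, on bounded time intervals,
$$c\,t^{-d/2}\mathbf 1_{\{|x-y|\le\sqrt t\}}\le p(t,x,y)\le C\big[g_t(c|x-y|)+t\,j(|x-y|+\sqrt t)\big].\tag{1}$$
By Chen and Kumagai [CK, Theorem 1.4], these requirements on $p$ are automatic if $j(r)=r^{-d}/\varphi(r)$, with $\varphi$ increasing and having global lower and upper scaling indices in $(0,2)$. An example is $J\asymp|x-y|^{-d-\alpha}$.

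### Results

Below, $x,y\in D$. The constants $c,C$ depend only on $d,\lambda$, on $\mu$ or $j$, on the constants and moduli in the hypotheses, and on $T,M$.

**Theorem 1.** *Let $Y$ be of class (S), and let $D$ satisfy (U) and (H). For all finite $T,M$,*
$$p_D(t,x,y)\ge c\,Q^X_t(x)Q^X_t(y)\,k_t(C|x-y|),\qquad t\le T,\ |x-y|\le M.\tag{2}$$
*One may take $M=\infty$ if $j_\mu(r)\le Cj_\mu(2r)$ for $r\ge1$. Moreover, the following are equivalent.*

*(a) $F^X_t(x)\le C\,t\,Q_t^X(x)$ for all $x$ and $t\le1$.*

*(b) For every $T$, we have $p_D(t,x,y)\le C\,Q^X_t(x)Q^X_t(y)\,k_t(c|x-y|)$ for all $x,y$ and $t\le T$.*

*(c) There is some function $\Phi\ge0$ such that, for all $x,y$ and $t\le1$,*
$$p_D(t,x,y)\le C\,\Phi_t(x)\Phi_t(y)\,k_t(c|x-y|),\qquad p_D(t,x,x)\ge c\,\Phi_t(x)^2k_t(0).$$

*If these conditions hold, then $Q_t\asymp Q^X_t$ for $t\le T$.*

Condition (a) does not involve $S$. For $A=I$, it holds under the cone condition of Chen and Wang, and it fails in a square (Section 6). The next theorem gives the correct estimate whether or not the kernel factorizes.

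**Theorem 2.** *Let $Y$ be of class (J), and let $D$ satisfy (U). Put*
$$\mathcal H_b(t,x,y)=Q_t(x)Q_t(y)\,g_t(b|x-y|)+\big[F_t(x)Q_t(y)+Q_t(x)F_t(y)\big]\,j(|x-y|+\sqrt t).$$
*Then $c\,\mathcal H_C\le p_D\le C\,\mathcal H_c$ on $(0,T]\times D\times D$.*

**Theorem 3.** *Let $D$ be $C^{1,\mathrm{Dini}}$, and let $A$ have Dini mean oscillation. Put $\Phi_t(x)=1\wedge(\delta(x)/\sqrt t)$.*

*(i) For every $Y$ of class (S) and $t\le T$,*
$$c\,\Phi_t(x)\Phi_t(y)\,k_t(C|x-y|)\le p_D(t,x,y)\le C\,\Phi_t(x)\Phi_t(y)\,k_t(c|x-y|).$$
*The upper bound holds for all $x,y$. The lower bound holds in the range given in Theorem 1.*

*(ii) If $Y$ is of class (J) and $\int_{|z|<1}|z|^2\log(1/|z|)\,j(|z|)\,dz<\infty$, the same bounds hold for all $x,y$, with $g_t(r)+t\,j(r+\sqrt t)$ in place of $k_t(r)$.*

**Corollary 4.** *Let $D$ be bounded, and assume the hypotheses of Theorem 2, of Theorem 3, or of Theorem 1 together with (a). Then $p_D(t,x,y)\asymp e^{-\lambda_1t}Q_1(x)Q_1(y)$ for $t\ge1$, where $\lambda_1$ is the principal Dirichlet eigenvalue. In the setting of Theorem 3, $Q_1\asymp\delta$. Here the constants also depend on $\operatorname{diam}D$.*

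### What is new

Under the hypotheses of [W], the kernel $k_t$ is estimated explicitly in [BK, Theorem 1.3], and $j_\mu$ is doubling when $D$ is unbounded. Inserting that estimate in Theorem 3(i), and using Corollary 4, recovers the bounds of [W, Theorem 1.3].

Theorem 3(i) weakens the hypotheses of [W] on $D$ and $A$, and it removes the path distance condition. It also removes every condition on $\mu$, apart from the tail condition used for the lower bound at unbounded distances. Theorems 1 and 2 reach Lipschitz sets and measurable coefficients. Theorems 2 and 3(ii) need no subordination. I do not claim that the tail condition or the logarithmic moment condition is necessary.

## 2. Four lemmas

In this section $Y$ is $X$, or of class (S), or of class (J), and $D$ satisfies (U). We fix $T\ge1$ and take times in $(0,T]$. Since $T$ is arbitrary, the results also apply up to any fixed multiple of $T$. We use freely that $tQ_t\le F_t$, and that $F_s\ge(s/t)F_t$ for $s\le t$.

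These processes are Feller and strong Feller, so their killed densities are symmetric and continuous in each variable. They have a Lévy system with kernel $J$. For $X$ we have $J=0$. In class (S), $J=\int p^X(u,\cdot,\cdot)\,\mu(du)$, so
$$cj_\mu(C|x-y|)\le J(x,y)\le Cj_\mu(c|x-y|),\qquad p(t,x,y)\le Ck_t(c|x-y|).$$
In class (S) we also have, for open $U$,
$$p_U(t,x,y)\ge\mathbb E\,p^X_U(S_t,x,y),\qquad \mathbb P(t\le S_t\le2t)\ge c,\qquad \mathbb E[S_t\wedge1]\le Ct.\tag{3}$$
The middle bound holds because $S_t/t\to1$ in probability as $t\to0$ and the increments are independent.

In class (J), the tail $\nu(r)=\int_{|z|>r}j(|z|)\,dz$ is doubling, and
$$\nu(r)\asymp r^dj(r)\le Cr^{-2}\quad(r\le\sqrt T),\qquad \nu(Nr)\le CN^{-\gamma}\nu(r)\quad(r\le Nr\le1).\tag{4}$$

Let $\Delta_t=\sup_{s\le t}|Y_s-Y_0|$. Put $\Lambda=0$ for $X$, $\Lambda(r)=r^{-2}$ in class (S), and $\Lambda=\nu$ in class (J). The following hold uniformly in $x$.

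- **(P1)** $p(t,x,y)\le Ct^{-d/2}$.
- **(P2)** $\mathbb E_x[\Delta_t^2\wedge1]\le Ct$.
- **(P3)** For large $n$ and $r\le\sqrt T$, $\ \mathbb E_x[(1\wedge\Delta_t/r)^n]\le C_n[(t/r^2)^{n/2}+t\Lambda(r)]$.
- **(P4)** For some $N_0$, $\ p_{B(x,N_0\sqrt t)}(t,x,y)\ge ct^{-d/2}$ whenever $|x-y|\le\sqrt t$.

Property (P1) is clear. For $X$ and class (J), the strong Markov property gives
$$\mathbb P_x(\Delta_t>2r)\le2\sup_{z,\,s\le t}\mathbb P_z(|Y_s-z|\ge r)\le C\big(e^{-cr^2/t}+t\Lambda(r)\big).$$
Integrating in $r$ gives (P2) and, by doubling, (P3). Property (P4) follows from Hunt's formula, the free lower bound, and the bound $p(s,z,y)\le C|z-y|^{-d}$. In class (S), (P2) and (P4) follow from those for $X$ and (3), and (P2) implies (P3).

**Lemma 5.** *Let $a>0$. If $|x-y|\le R_0$ and $\delta(x),\delta(y)\ge a\sqrt t$, then $p_D(t,x,y)\ge c_ag_t(C_a|x-y|)$. In particular, $Q_t(x)\ge c_a$ if $\delta(x)\ge a\sqrt t$.*

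*Proof.* Let $n=\lceil N(1+|x-y|^2/t)\rceil$ and $s=t/n$. Divide the curve in (U) into $n$ equal pieces. For $N=N(a)$ large, each piece has length at most $\sqrt s/3$, and $\delta\ge(N_0+1)\sqrt s$ on the curve. Chain (P4) through the balls of radius $\sqrt s/3$ around the division points. This gives the lower bound $c^nt^{-d/2}$. ∎

The next lemma replaces the boundary Harnack principle. Its proof is in the spirit of the box method [BB], with deterministic times in place of boxes.

**Lemma 6.** *There are $a,\beta>0$ such that*
$$\mathbb P_x(\tau>t,\ \delta(Y_t)\ge a\sqrt t)\ge c\,Q_t(x),\tag{5}$$
$$Q_s(x)\le C(t/s)^\beta Q_t(x),\qquad s\le t.\tag{6}$$

*Proof. Step 1: reaching the interior.* Let $r_i=2^{-i-1}R_0\sqrt{t/T}$ and $G_i=\{\delta\ge\kappa r_i\}$ for $i\ge0$. By Lemma 5, the process started at $w\in G_{i+1}$ is alive and in $B_{w,r_i}\subset G_i$ at time $r_i^2$ with probability at least some $c_0\in(0,1)$. Started in $G_0$, it is alive and in $G_0$ at any given time in $[t/2,2t]$ with probability at least $c$. Since $\sum r_i^2\le t/3$,
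$$\mathbb P_z(\tau>s,\ Y_s\in G_0)\ge c\,c_0^{\,n},\qquad z\in G_n,\ s\in[t,2t].\tag{7}$$

*Step 2: thin layers.* Let $D_h=\{0<\delta<h\}$. A cube of side $\ell\in[6h/\kappa,R_0]$ contains a ball of radius $\kappa\ell/6$ that misses $D_h$. Indeed, either its middle third misses $D$, or it contains a point $y\in D$ and we take $B_{y,\ell/6}$.

Repeated subdivision therefore gives $|D_h\cap I|\le C(h/\ell)^\epsilon|I|$ for cubes $I$ of side $\ell\le R_0$, with some $\epsilon>0$. Splitting at $|Y_s-z|=N\sqrt s$ and using (P1) and (P2), we get
$$\mathbb P_z(Y_s\in D_{\eta\sqrt s})\le C(N^{-2}+s+N^d\eta^\epsilon).$$
Choose $N$ large and then $\eta\le1/2$ small, so that this is at most $c_0/2$ for all $z$ and all $s\le\eta T$.

*Step 3: looking backwards in time.* Put $s_i=\eta4^{-i}t$, $t_0=t$, $t_{i+1}=t_i-s_i$ and $L_i=D_{\eta\sqrt{s_i}}$. By Step 2, the conditional probability of $Y_{t_i}\in L_i$, given the path up to time $t_{i+1}$, is at most $c_0/2$. So almost surely there is a least $n$ with $Y_{t_n}\notin L_n$, and
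$$Q_t(x)\le\sum_{n\ge0}(c_0/2)^n\,\mathbb P_x(\tau>t_n,\ Y_{t_n}\notin L_n).$$
We have $D\setminus L_n\subset G_{n+n_0}$ with $n_0=n_0(\eta)$. By (7), the $n$th probability is at most $Cc_0^{-n}\Pi$, where $\Pi=\mathbb P_x(\tau>2t,\ Y_{2t}\in G_0)$. Hence
$$Q_{2t}(x)\le Q_t(x)\le C\Pi\le CQ_{2t}(x).$$
Both claims follow. ∎

Under $\mathbb P_x$, let $\sigma_r$ be the exit time from $B(x,r)$. We now pass from the doubling property (6) to spatial localization. Grigor'yan [Gr] used dyadic times for a similar purpose.

**Lemma 7.** *For $\sqrt t\le r\le\sqrt T$,*
$$\mathbb P_x(\sigma_r\le t\wedge\tau)\le C\big[tr^{-2}Q_t(x)+\Lambda(r)F_t(x)\big]\le Cr^{-2}F_t(x).$$

*Proof.* Let $t_i=2^{-i}t$ and $Z_i=1\wedge(\Delta_{t_i\wedge\tau}/r)$. Fix $n>4\beta+2$ for which (P3) holds. Then $Z_i\le Z_{i+1}+W_i$, where
$$W_i=\mathbf 1_{\{\tau>t_{i+1}\}}\Big(1\wedge r^{-1}\sup_{t_{i+1}\le s\le t_i}|Y_s-Y_{t_{i+1}}|\Big).$$
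Thus $Z_i^n\le Z_{i+1}^n+CZ_{i+1}^{n-1}W_i+CW_i^n$.

By (P2), the conditional mean of $W_i$ given the path up to $t_{i+1}$ is at most $C\mathbf 1_{\{\tau>t_{i+1}\}}\sqrt{t_i}/r$. After this conditioning, bound the middle term using $z^{n-1}w\le\epsilon z^n+\epsilon^{-n}w^n$ with $\epsilon=2^{-i/4}$. Bound the last term by (P3). We obtain
$$\mathbb E_xZ_i^n\le(1+C2^{-i/4})\,\mathbb E_xZ_{i+1}^n+CQ_{t_{i+1}}(x)\big[2^{-in/4}\,tr^{-2}+t_i\Lambda(r)\big].$$

Now $\mathbb E_xZ_i^n\to0$ and $\prod(1+C2^{-i/4})<\infty$. Also $\sum2^{-in/4}Q_{t_{i+1}}\le CQ_t$ by (6), and $\sum t_iQ_{t_{i+1}}\le4F_t$. Iterating bounds $\mathbb E_xZ_0^n$, which dominates the probability in question. ∎

The decompositions in the next lemma are standard; see [BGR, CKS2]. Put $\underline j=j$ in class (J), and $\underline j=j_\mu(C\,\cdot)$ in class (S). Then $J(x,y)\ge c\underline j(|x-y|)$. From now on, $R=|x-y|$.

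**Lemma 8.** *(i) We always have $p_D(t,x,y)\le CQ_t(x)t^{-d/2}$. If $R\ge4\sqrt t$, then*
$$p_D(t,x,y)\le C\big[Q_t(x)+\Lambda(\sqrt t)F_t(x)\big]\sup_{s\le t,\ |z-y|\ge R/2}p(s,z,y)+F_t(x)\sup_{|z-w|\ge R/4}J(z,w).$$

*(ii) In classes (S) and (J), if $\delta(y)\ge a\sqrt t$, then $p_D(t,x,y)\ge c_aF_t(x)\,\underline j(R+\sqrt t)$.*

*Proof.* (i) The first bound follows from the semigroup property, (P1) and (6). For the second, put $\sigma=\sigma_{\sqrt t}$ and write
$$p_D(t,x,y)=\mathbb E_x[p_D(t-\sigma,Y_\sigma,y);\ \sigma<t\wedge\tau].$$
On $\{|Y_\sigma-x|\le R/2\}$, use Lemma 7. On the complement, the jump at time $\sigma$ has size at least $R/4$. The Lévy system and the bound $\int p_D(s,w,y)\,dw\le1$ then give the last term.

(ii) We may assume $a\le R_0/\sqrt T$. Let $r=a\sqrt t/4$. If $R\le2r$, use Lemma 5 and $t\underline j(\sqrt t)\le Ct^{-d/2}$.

Otherwise, keep only the paths that leave $D\cap B(x,r)$ before time $t/2$ by a jump into $B(y,r)$. Lemma 5 gives $\int_{B(y,r)}p_D(s,w,y)\,dw\ge c$ for $s\in[t/2,t]$. So, by the Lévy system,
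$$p_D(t,x,y)\ge c\,\underline j(R+\sqrt t)\ \mathbb E_x[\tau\wedge\sigma_r\wedge(t/2)].$$
For $s=\epsilon r^2$ with $\epsilon$ small, Lemma 7 gives
$$\mathbb E_x[\tau\wedge\sigma_r\wedge s]\ge F_s(x)-s\,\mathbb P_x(\sigma_r\le s\wedge\tau)\ge\tfrac12F_s(x)\ge cF_t(x).\qquad∎$$

## 3. Proof of Theorem 2

We treat $X$ at the same time; for $X$, omit all jump terms.

**Upper bound.** Integrate Lemma 8(ii) over $y\in B_{x,r}$, where $r=R_0\sqrt{t/T}/4$. With (4), this gives
$$\nu(\sqrt t)F_t(x)\le CQ_t(x).\tag{8}$$
Lemma 8(i), (1) and (8) now yield
$$p_D(t,x,y)\le C\big[Q_t(x)g_t(cR)+F_t(x)j(R+\sqrt t)\big].\tag{9}$$
For radial nonincreasing functions $f_1,f_2\ge0$,
$$f_1*f_2(z)\le\|f_1\|_1f_2(z/2)+\|f_2\|_1f_1(z/2).\tag{10}$$
Insert (9) in both factors of $p_D(t,x,y)=\int p_D(t/2,x,z)\,p_D(t/2,y,z)\,dz$. Apply (10), noting that $\int j(|z|+\sqrt t)\,dz\le\nu(\sqrt t)$. Every factor $\nu(\sqrt t)$ that appears multiplies an $F_t$, so (8) removes it. With (6), we get $p_D\le C\mathcal H_c$.

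**Gaussian lower bound.** By Lemma 7, (4) and (8),
$$\mathbb P_x(\sigma_{N\sqrt s}\le s\wedge\tau)\le C(N^{-2}+N^{-\gamma})Q_s(x)\qquad\text{if }N\sqrt s\le1.$$
For a fixed large $N$, (5) therefore gives
$$\mathbb P_x(\tau>s,\ \delta(Y_s)\ge a\sqrt s,\ |Y_s-x|<N\sqrt s)\ge cQ_s(x).$$
Take $s=\epsilon t$, with $\epsilon\le1/4$ so small that $N\sqrt s\le\sqrt t\wedge(R_0/4)$ for all $t\le T$. Use this bound at $x$ and at $y$, and use Lemma 5 for the middle time $t-2s$. We obtain
$$p_D(t,x,y)\ge c\,Q_t(x)Q_t(y)\,g_t(CR),\qquad R\le R_0/2.\tag{11}$$

**Jump lower bound.** With $r$ as above,
$$p_D(t,x,y)\ge\int_{B_{y,r}}p_D(t/2,x,w)\,p_D(t/2,w,y)\,dw.$$
Apply Lemma 8(ii) to the first factor. Apply (11) and the bound $Q_{t/2}(w)\ge c$ to the second. This gives
$$p_D(t,x,y)\ge c\,F_t(x)Q_t(y)\,\underline j(R+2\sqrt t),\tag{12}$$
and the same with $x$ and $y$ exchanged.

Finally, $j$ decays at most polynomially. Hence $g_t(R)\le Ctj(R+\sqrt t)$ for $R>R_0/2$, and in that range (12) also dominates the Gaussian term. ∎

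For $X$ we have recovered the known bounds [Va, GS]:
$$c\,Q^X_t(x)Q^X_t(y)g_t(CR)\mathbf 1_{\{R\le R_0/2\}}\le p^X_D(t,x,y)\le C\,Q^X_t(x)Q^X_t(y)g_t(cR).\tag{13}$$

## 4. Proof of Theorem 1

### 4.1 The free kernel of an arbitrary subordinator

**Lemma 9.** *Let $t\le T$ and $a>0$.*

*(i) If $r\ge a\sqrt t$, then $\sup_{s\le t}k_s(r)+tj_\mu(r)\le C_ak_t(r/2)$.*

*(ii) If $r\ge a$, then $k_t(r)\le C_at$.*

*(iii) For integers $m\ge1$ and $r\le M$,*
$$k_t(2^mr)\le C_{m,M}\Big(\mathbb E\big[(t/S_t)^mg_{S_t}(r);\,S_t\le2T\big]+tj_\mu(r)\Big).$$

*(iv) If $j_\mu$ is doubling on $[1,\infty)$, then $k_t(r)\le Ctj_\mu(r)$ for $r\ge1$.*

*Proof.* For Borel $G\ge0$,
$$\mathbb E\,G(S_t)=t\,\mathbb E\frac{G(S_t)}{S_t}+t\int\mathbb E\frac{u\,G(S_t+u)}{S_t+u}\,\mu(du).\tag{14}$$
For $G(w)=we^{-\xi w}$, this follows by differentiating the Laplace transform of $S_t$. Uniqueness of Laplace transforms gives the general case.

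(i) For $u>0$ and $0\le v\le2t$, we have $(1+v/u)^{d/2+1}\le C_ae^{3r^2/(4u)}$. Hence
$$g_u(r)\le C_a\frac{u}{u+v}\,g_{u+v}(r/2).$$
To bound $k_s(r)$, take $u=S_s$ and $v=S_t-S_s$, and use independence and (3). To bound $tj_\mu(r)$, take $v=S_t$, and use (3) and (14) with $G(w)=g_w(r/2)$.

(ii) Use $g_w(r)\le C_a(w\wedge1)$ and (3).

(iii) Put $\widetilde G(w)=\sup_{[w,2w]}G$. Splitting the integral in (14) at $u=S_t$ gives
$$\mathbb E\,G(S_t)\le t\,\mathbb E[\psi(S_t)\widetilde G(S_t)]+t\int\widetilde G\,d\mu,\qquad \psi(w)=\frac1w\Big(1+\int_{(0,w]}u\,\mu(du)\Big).\tag{15}$$
Here $\psi(w)\le C/(w\wedge2T)$, and $\psi(w)\to0$ as $w\to\infty$.

Let $a_i(r)=\mathbb E\,G(S_t)$ for $G(w)=\big(1\wedge\frac t{w\wedge2T}\big)^ig_w(r)$. Then (15) gives
$$a_i(r)\le Ca_{i+1}(r/2)+tj_\mu(r/2).$$
Since $a_0=k_t$, we get $k_t(2^mr)\le C(a_m(r)+tj_\mu(r))$. The part of $a_m(r)$ with $S_t>2T$ is at most $Ct$, and $j_\mu(r)\ge j_\mu(M)>0$.

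(iv) Take $G(w)=g_w(r)$ in (15), and split according to whether $T\psi(S_t)\le\epsilon$. For $r\ge1$ this gives
$$k_t(r)\le\epsilon k_t(r/2)+C_\epsilon te^{-c_\epsilon r^2}+tj_\mu(r/2).$$
For small $\epsilon$, doubling shows that $q(r)=k_t(r)/(tj_\mu(r))$ satisfies $q(r)\le\frac12q(r/2)+C$ for $r\ge2$. By (ii), $q\le C$ on $[1,2]$. Hence $q\le C$ on $[1,\infty)$. ∎

### 4.2 The lower bound

By (3) and (6), $Q_t\ge cQ^X_t$. Let $m\ge2\beta$ be an integer, where $\beta$ is the exponent in (6) for $X$ on $(0,2T]$. For $R\le R_0/2$, (3), (6) and (13) give
$$p_D(t,x,y)\ge c\,Q^X_t(x)Q^X_t(y)\,\mathbb E\big[(t/S_t)^mg_{S_t}(CR);\,S_t\le2T\big].\tag{16}$$

Restricting to $S_t\le2t$ gives (11) with $Q^X$ in place of $Q$. Since $k_t\le t^{-d/2}$, this proves (2) for $R\le\sqrt t\wedge(R_0/2)$.

The proof of (12) now applies with $Q^X_t(y)$ in place of $Q_t(y)$. As $F_t\ge ctQ^X_t$, it gives
$$p_D(t,x,y)\ge c\,Q^X_t(x)Q^X_t(y)\,tj_\mu(CR),\qquad R\ge\sqrt t\wedge(R_0/2).\tag{17}$$
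For the remaining $R\le R_0/2$, add (16) and (17) and use Lemma 9(iii). For $R_0/2<R\le M$, use (17), Lemma 9(ii) and $j_\mu>0$. For $M=\infty$, use Lemma 9(iv) as well. This proves (2).

### 4.3 An estimate for the diffusion

In this subsection all objects refer to $X$, and we drop the superscript. Let $P_u$ and $P^D_u$ be the free and killed semigroups. Functions on $D$ are extended by zero.

The next lemma is a boundary decay estimate of the kind that Davies [Da] derived from Hardy's inequality.

**Lemma 10.** *There is $\epsilon>0$ such that, for $s\le1$ and $r>0$,*
$$\int_{\delta(y)\le r}p_D(s,x,y)^2\,dy\le C(r^2/s)^{1+2\epsilon}\,Q_s(x)^2s^{-d/2}.$$

*Proof.* We have $\|p_D(s/2,x,\cdot)\|_2^2\le CQ_s(x)^2s^{-d/2}$. So it suffices to prove $\int_{\delta\le r}f^2\le C(r^2/s)^{1+2\epsilon}$ for $f=P^D_{s/2}f_0$ with $\|f_0\|_2=1$. We may assume $r\le\sqrt s$.

The spectral theorem gives $\|Lf\|_2+\|\nabla f\|_2^2\le C/s$. By (H), $I(r):=\int_{\delta\le r}f^2\delta^{-2}\le C/s$ for all $r$.

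Let $\eta=1\wedge(2-\delta/r)_+$. Then $\|\eta f\|_2^2\le4r^2I(2r)\le Cr^2/s$. Apply (H) to $\eta f$, and use the identity
$$\int A\nabla(\eta f)\cdot\nabla(\eta f)=\langle-Lf,\eta^2f\rangle+\int f^2A\nabla\eta\cdot\nabla\eta .$$
This gives $I(r)\le C(I(2r)-I(r))+Crs^{-3/2}$. Hence $I(r)\le\theta I(2r)+rs^{-3/2}$ with a constant $\theta<1$. Iteration gives $I(r)\le Cs^{-1}(r/\sqrt s)^{4\epsilon}$ for some $\epsilon>0$. Finally, $\int_{\delta\le r}f^2\le r^2I(r)$. ∎

**Lemma 11.** *There is $t_0>0$ such that, for $b,u\le t\le t_0$,*
$$\Psi_{b,u}(x):=P^D_b(P_u-P^D_u)Q_t(x)\le CQ_t(x)\cdot\begin{cases}Q_b(x)/Q_u(x),&b\le u,\\ (u/b)^{1+\epsilon},&b\ge u.\end{cases}$$

*Proof.* We first show that, given $c_1>0$, there is $t_0$ such that
$$\int_D Q_s(x)Q_s(z)\,g_s(c_1|x-z|)\,Q_t(z)\,dz\le CQ_t(x),\qquad s\le t\le t_0.\tag{18}$$
For $|x-z|\le R_0/2$, (13) and (6) bound the first three factors by $Cp_D(Ns,x,z)$, where $N=N(c_1)$ is large and $t_0=1/N$. This region contributes at most $CQ_{t+Ns}(x)\le CQ_t(x)$. The rest contributes at most $CQ_s(x)e^{-c/s}\le CQ_1(x)$, by (6). This proves (18).

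Let $s=b\vee u$, and let $\Theta\ge0$ be the kernel of $P^D_b(P_u-P_u^D)P_s^D$. By (6), $Q_t\le CP^D_sQ_t$. Therefore
$$\Psi_{b,u}(x)\le C\int\Theta(x,z)Q_t(z)\,dz.$$
By (13) and Aronson's estimate,
$$\Theta(x,z)\le CQ_b(x)Q_s(z)\,g_s(c|x-z|).\tag{19}$$
Together with (18), this settles the case $b\le u$.

Now let $u\le b=s$. By Hunt's formula, the kernel of $P_u-P^D_u$ at $(y,y')$ is at most $Cu^{-d/2}e^{-c\delta(y')^2/u}$. By symmetry, the same holds with $\delta(y)$. The kernel is also at most $Cg_u(c|y-y'|)$. Taking the geometric mean of these three bounds, it is at most
$$Ce^{-c\delta(y)^2/u}\,g_u(c|y-y'|)\,e^{-c\delta(y')^2/u}.$$
Use Young's convolution inequality, and then sum Lemma 10 over the layers $\{\delta\le2^i\sqrt u\}$. We get
$$\begin{aligned}\Theta(x,z)&\le C\|e^{-c\delta^2/u}p_D(s,x,\cdot)\|_2\,\|e^{-c\delta^2/u}p_D(s,z,\cdot)\|_2\\&\le C(u/s)^{1+2\epsilon}Q_s(x)Q_s(z)\,s^{-d/2}.\end{aligned}$$
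A weighted geometric mean of this bound and (19) gives
$$\Theta(x,z)\le C(u/s)^{1+\epsilon}Q_s(x)Q_s(z)\,g_s(c_1|x-z|).$$
Now apply (18). ∎

### 4.4 Proof that (a) implies (b)

We use the resurrection construction of Song and Vondraček [SV], which is also used in [W]. Let $\zeta=\inf\{s:S_s\ge\tau^X\}$. Then $\zeta\le\tau\wedge\tau^X$.

Given $S$, the time $S_\zeta$ is a stopping time of $X$. Given $X$, the time $\zeta$ is a stopping time of $S$. Applying the two strong Markov properties in turn shows that $Y$ starts afresh at $\zeta$. For fixed $t$, define
$$Kf(x)=\mathbb E_x[e^{-\zeta/t}f(Y_\zeta);\ \zeta<\infty,\ Y_\zeta\in D],\qquad w(x)=\mathbb E_x[1-e^{-\tau/t}].$$
Then
$$w=\mathbb E_\cdot[1-e^{-\zeta/t}]+Kw\le F_t^X/t+Kw.\tag{20}$$

Let $U(B)=\mathbb E\int_0^\infty e^{-s/t}\mathbf 1_B(S_s)\,ds$. This measure has total mass $t$, and $U(db)\le db$ because $S$ has drift $1$.

If $Y_\zeta\in D$, then $S_{\zeta-}\le\tau^X<S_\zeta$. The compensation formula for the jumps of $S$ therefore gives, for $f\ge0$ vanishing off $D$,
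$$Kf(x)\le\iint\mathbb E_x[f(X_{b+u});\ b<\tau^X\le b+u]\,U(db)\,\mu(du).\tag{21}$$
The endpoints do not matter, since $U$ is absolutely continuous. In particular, without using (a),
$$K\mathbf 1_D\le\varepsilon_\mu(t):=\int(u\wedge t)\,\mu(du),\tag{22}$$
and $\varepsilon_\mu(t)\to0$ as $t\to0$.

For $f=Q^X_t$, the integrand in (21) is $\Psi_{b,u}(x)$. Assume (a), and let $t\le t_0$. We claim that
$$\int\Psi_{b,u}\,U(db)\le C(u\wedge t)\,Q^X_t .$$
If $u\ge t$, then $\Psi_{b,u}\le Q^X_b$, so the integral is at most $F^X_t+tQ^X_t\le CtQ^X_t$. If $u<t$, we use Lemma 11 on three ranges.

- The range $b\le u$ contributes at most $CQ^X_tF^X_u/Q^X_u\le CuQ^X_t$.
- The range $u<b\le t$ contributes at most $CQ_t^X\int_u^\infty(u/b)^{1+\epsilon}db\le CuQ^X_t$.
- For $b>t$, we have $\Psi_{b,u}=P^D_{b-t}\Psi_{t,u}\le C(u/t)Q^X_t$. Since $U$ has mass $t$, this range also contributes at most $CuQ^X_t$.

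This proves the claim, so $KQ^X_t\le C\varepsilon_\mu(t)Q^X_t$. For small $t$ we thus have $KQ^X_t\le\frac12Q^X_t$ and $K\mathbf 1_D\le\frac12$. Iterating (20) gives $Q_t\le2w\le CQ^X_t$. By (6), this extends to all $t\le T$. Hence $Q_t\asymp Q^X_t$ and $F_t\le CtQ^X_t$.

Lemma 8(i) and Lemma 9(i) now give
$$p_D(t,x,y)\le CQ_t^X(x)\,k_t(cR).$$
For $R\le4\sqrt t$ we used here that $k_t(cR)\ge ct^{-d/2}$, by (3). The functions $\pi^{-d/2}k_t(|\cdot|)$ form a convolution semigroup. So symmetry, the semigroup property and (6) give (b).

### 4.5 The remaining implications

By (2), condition (b) implies (c) with $\Phi=Q^X$.

Assume (c). By Lemma 8(i) and (6), $p_D(t,x,x)=\|p_D(t/2,x,\cdot)\|_2^2\le CQ_t(x)^2t^{-d/2}$. Hence $\Phi\le CQ$.

Choose $y\in B_{x,R_0}$ with $|x-y|\ge\kappa R_0/2$. Lemma 8(ii), condition (c) and Lemma 9(ii) give
$$cF_t(x)\le p_D(t,x,y)\le CtQ_t(x).$$
So $F_t\le C_1tQ_t$ for $t\le1$. Consequently $t^{-1/C_1}F_t$ is nondecreasing, and
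$$Q_s\le F_s/s\le C_1(t/s)^{\beta_1}Q_t,\qquad s\le t\le1,\quad\beta_1=1-1/C_1<1.\tag{23}$$

It remains to transfer this to $X$. On $\{\tau^X\le t<\tau\}$ we have $\zeta\le t$ and $Y_\zeta\in D$. Hence (22) gives $Q_t\le Q^X_t+3\varepsilon_\mu(t)$. If $\delta(z)\ge a\sqrt s$ and $Ns\le1$, then (23) and Lemma 5 yield
$$Q^X_{Ns}(z)\ge cN^{-\beta_1}-3\varepsilon_\mu(Ns).$$
By (5) for $X$ and the Markov property,
$$Q^X_{Ns}(x)\ge c'N^{-\beta_1}Q^X_s(x)\qquad\text{for }s\le s_0(N),$$
with $c'$ independent of $N$. Fix $N$ with $c'N^{-\beta_1}\ge2/N$. For $t\le s_0(N)$,
$$F^X_t\le\sum_{i\ge0}N^{-i}t\,Q^X_{N^{-i-1}t}\le\sum_{i\ge0}N^{-i}t\,(N/2)^{i+1}Q^X_t=NtQ^X_t .$$
By (6), this extends to all $t\le1$, which is (a). ∎

## 5. Proof of Theorem 3

It suffices to prove $Q_t\asymp\Phi_t$ for $X$ and for the processes in (ii). Indeed, this gives $F_t\asymp tQ_t$, and then Theorems 1 and 2 apply. Related results for the diffusion alone are in [Ch, DEK]. The argument below does not use them, and it never applies the generator pointwise to a barrier.

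For $X$, put $J=0$ and use the auxiliary function $j(r)=r^{-d-1}$.

**A defining function.** Patch the local functions $y_d-\Gamma(\tilde y)$, where $\Gamma$ is a graph function of $\partial D$, with the constant $1$ away from $\partial D$. Use a uniformly smooth partition of unity of bounded overlap. This gives a bounded $\rho\in C^1(\mathbb R^d)$, with bounded Dini continuous gradient, such that $\rho\asymp1\wedge\delta$ on $D$.

The function $v=\rho\mathbf 1_D$ is Lipschitz on $\mathbb R^d$. The field $V=A\nabla\rho$ is bounded and satisfies $\sum_{i\ge0}\omega_V(2^{-i})<\infty$.

Fix $x\in D$. Put $u_s=p_D(s,x,\cdot)\in H_0^1(D)$ and $m(s)=\int u_sv$. Then $m(0+)=v(x)$. We will show that $m$ stays comparable to this value. For $n\ge0$, let
$$r=2^{-n},\qquad t=r^2,\qquad q=Q_t(x),\qquad h(y)=j(|y-x|+r)/\nu(r).$$
Then $\int h\le1$. Doubling of $j$ and (4) give $g_t(c|y-x|)\le Ch(y)$. So by (8) and (9), or by (13) for $X$,
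$$u_s\le Cqh,\qquad s\in[t,4t].$$

**A weighted energy estimate.** Partition $\mathbb R^d$ into cubes $I$ of side $r$. On $3I$, the function $h$ is comparable to a constant $h_I$. Let $\eta$ be a cutoff equal to $1$ on $I$, supported in $2I$, with $|\nabla\eta|\le C/r$. For $u=u_s$,
$$\mathcal E(\eta u,\eta u)=\mathcal E(u,\eta^2u)+\int u^2A\nabla\eta\cdot\nabla\eta+\frac12\iint u(y)u(z)(\eta(y)-\eta(z))^2J(y,z)\,dy\,dz .$$
The first term on the right equals $-\frac12\partial_s\|\eta u_s\|_2^2$. Splitting at $|y-z|=r$ and using (10) and (4), we have
$$\int h(z)\Big(1\wedge\frac{|y-z|^2}{r^2}\Big)j(|y-z|)\,dz\le Cr^{-2}h(y).$$
So the other two terms are at most $Cq^2r^{d-2}h_I^2$. It follows that $\int_t^{4t}\!\int_I|\nabla u_s|^2\le Cq^2r^dh_I^2$.

Divide by $h_I$ and sum over $I$ to get $\int_t^{4t}\!\int|\nabla u_s|^2/h\le Cq^2$. By the Cauchy–Schwarz inequality, for every $W$,
$$\int_t^{4t}\!\!\int|W|\,|\nabla u_s|\,dy\,ds\le Crq\,\|W\|_{L^2(h\,dy)}.\tag{24}$$

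**The increments of $m$.** Write $\mathcal E^J$ for the jump part of $\mathcal E$. Testing the equation for $u_s$ with $v$ gives
$$m(t)-m(4t)=\int_t^{4t}\Big(\int V\cdot\nabla u_s+\mathcal E^J(u_s,v)\Big)ds.$$
If $D$ is unbounded, first cut off $v$ at infinity. The cutoff is removed by dominated convergence, using (24) with $W=1$.

For almost every $s$ we have $u_s\in W^{1,1}(\mathbb R^d)$, so $\int\nabla u_s=0$. We may therefore replace $V$ by $W=V-V_{B(x,r)}$.

For $0\le i\le n$, we have $h\le C2^{-i\gamma}(2^ir)^{-d}$ where $|y-x|+r\asymp2^ir$. The root mean square of $W$ over $B(x,2^ir)$ is at most $C\sum_{l=0}^i\omega_V(2^lr)$. Also $\int_{|y-x|>1}h\le Cr^\gamma$. Hence
$$\|W\|_{L^2(h\,dy)}\le C\sum_{l=0}^n2^{-l\gamma/2}\omega_V(2^{l-n})+C2^{-n\gamma/2}=:e_n,$$
and $\sum e_n<\infty$.

For the jump part,
$$|\mathcal E^J(u_s,v)|\le C\int(1\wedge|z|)\,\min\{|z|\,\|\nabla u_s\|_1,\ \|u_s\|_1\}\,j(|z|)\,dz .$$
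By (24) and $\|u_s\|_1\le q$, its integral over $[t,4t]$ is at most $Crq\,e_n'$, where
$$e_n'=\int(1\wedge|z|)(2^{-n}\wedge|z|)\,j(|z|)\,dz .$$
The logarithmic moment condition gives $\sum e_n'<\infty$.

By (5), $m(t)\ge crq$. Altogether,
$$|m(4t)-m(t)|\le C(e_n+e_n')\,m(t).$$
Multiplying these estimates over $n$ gives $m(4^{-n})\asymp v(x)$ for all $n\ge n_0$, uniformly in $x$.

**Conclusion.** From $crq\le m(t)\le C\delta(x)$ and monotonicity in $t$, we get $Q_t(x)\le C\delta(x)/\sqrt t$ for all $t\le T$. Hence $F_t(x)\le C\delta(x)\sqrt t$.

For the lower bound, suppose $\delta(x)\le r$. Then $v(y)\le C(1\wedge(|x-y|+r))$, and (9) gives
$$c\,\delta(x)\le m(t)\le Crq+CF_t(x)\,e_n'/r\le Crq+Ce_n'\,\delta(x).$$
For large $n$ the last term is absorbed, so $q\ge c\delta(x)/r$. If $\delta(x)>r$, then $q\ge c$ by Lemma 5. By (6), the lower bound extends to all $t\le T$. ∎

## 6. Large times and examples

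**Proof of Corollary 4.** In each case $p_D(1,x,y)\asymp Q_1(x)Q_1(y)$. For class (J) this uses $F_1\asymp Q_1$, which follows from (8). So the killed semigroup at time $1$ is Hilbert–Schmidt with a positive kernel, and its positive principal eigenfunction satisfies $\phi_1\asymp Q_1$. Thus $p_D(1,x,y)\asymp\phi_1(x)\phi_1(y)$. Apply the killed semigroup for time $t-1$. ∎

**Wide cones satisfy (a).** Let $A=I$ and $d\ge2$, and let $D$ be Lipschitz. Suppose each $x\in D$ is the vertex of a circular cone $\mathcal C$ of fixed half-aperture $\theta>\arccos d^{-1/2}$, with $\mathcal C\cap B(x,R_0)\subset D$. This covers all bounded $C^1$ domains.

The positive harmonic function of $\mathcal C$ that vanishes on its boundary has degree $p<2$. This follows from domain monotonicity, because $d\,z_d^2-|z|^2$ is that function for the critical cone. From a point $z$ with $|z-x|\asymp\operatorname{dist}(z,\mathcal C^c)\asymp\sqrt s$, Brownian motion survives in $\mathcal C$ until time $t\ge s$ with probability comparable to $(s/t)^{p/2}$ [BS].

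By Lemma 7 applied to $\mathcal C$, truncating the cone loses at most half of this probability when $t$ is small. The lower bound in (13) and the Markov property then give $Q^X_t(x)\ge c(s/t)^{p/2}Q^X_s(x)$. Integrating in $s$ and using (6) gives (a).

**Cubes violate (a).** Let $A=I$, $D=(0,1)^d$ with $d\ge2$, and $x=(h,\dots,h)$. Independence of the coordinates gives $Q^X_1(x)\le Ch^d$. If (a) held, the argument for (23) would give $Q^X_1(x)\ge ch^{2\beta_1}$ with $\beta_1<1$. This is impossible as $h\to0$.

Thus the Dirichlet heat kernel of $\Delta+\Delta^{\alpha/2}$ in a square has no factorization of the form (c), whatever boundary factor is chosen. Theorem 2 gives its sharp estimate.
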